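\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\ep}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\title{\textsc{Exterior Powers of Barsotti--Tate Groups:\\ an Elementary Proof}}
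\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $p$ be an odd prime. We give a short proof of Hedayatzadeh's theorem that a
$p$-divisible group of dimension at most $1$ over any scheme has exterior powers,
compatible with every base change, and we compute their height and dimension. The
proof combines a count of coefficients over a field with the normality of the
Lubin--Tate ring. It uses no Dieudonn\'e theory, displays or homotopy theory. It
also applies to $\pi$-divisible $\CO$-modules over locally Noetherian schemes,
where $\CO$ is the ring of integers of a non-Archimedean local field of either
characteristic.

\setcounter{section}{-1}
\section{Introduction}

Let $G=(G_n)_{n\ge1}$ and $H=(H_n)_{n\geq 1}$ be $p$-divisible groups over a scheme
$S$. An \emph{alternating morphism} $G^r\to H$ is a system of alternating
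multilinear morphisms $G_n^r\to H_n$ compatible with the projections
$p:G_{n+1}\to G_n$ and $p:H_{n+1}\to H_n$. An \emph{$r^{\rm th}$ exterior power} of
$G$ is an alternating morphism $G^r\to\ep^rG$ through which every other one factors
uniquely.

\begin{Ques}
Suppose that $G$ has height $h$ and dimension at most $1$. Is there an exterior
power $\ep^rG$, of height $\binom hr$, which remains one after any base change?
\end{Ques}

For odd $p$, Hedayatzadeh answered this affirmatively in the Main Theorem of
\cite[\S8.3]{He1}; see also \cite{He2}. He proved analogues for $\pi$-divisible
$\CO$-modules over fields \cite[\S5.6]{He1} and, when $\CO$ has characteristic zero,
over locally Noetherian schemes \cite[\S9.2]{He1}. His proof starts from Pink's
multilinear Dieudonn\'e theory. It constructs a candidate for $\ep^rG$ by means of
displays, and then compares the multilinear theories of displays, Cartier modules
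and Dieudonn\'e modules. Hopkins and Lurie \cite[\S3]{HL} gave a second proof for
$p$-divisible groups, which allows $p=2$ with a stronger notion of alternation. It
uses Dieudonn\'e theory and the Morava $E$-theory of Eilenberg--MacLane spaces,
which rests on the computation of Ravenel and Wilson \cite{RW}.

We reprove the three results of \cite{He1} without constructing any candidate. Let
$A$ be the affine group scheme of alternating morphisms $G_n^r\to\BG_m$. By Cartier
duality, it suffices to show that $A$ is finite locally free of order
$N=p^{n\binom hr}$. This follows from three observations.
\begin{enumerate}
\item The fibres of $A$ have order \emph{at most} $N$. One sees this by looking at
the terms of lowest degree of a multiplicative polynomial.
\item Over the Lubin--Tate ring, $A$ is free of rank $N$ in codimension at most
$1$. Indeed, there the connected part of $G$ has height at most $1$.
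\item Over a normal local ring, these two properties force $A$ to be free of rank
$N$.
\end{enumerate}
The difficult part of the earlier proofs is to produce enough alternating
morphisms. Here normality produces them, and we never write one down.

Several ingredients are not ours. The use of $A$ and its Cartier dual, the removal
of the \'etale part and the reduction to the Lubin--Tate ring all appear in
\cite{He1}, where the last is credited to Lau; they are also the framework of
\cite{HL}. Lemma~\ref{nakayama} is a variant of results in \cite[Chapter~1]{He1}.
Identity \eqref{FV} is a form of the $F$-condition of Pink's theory. The
coefficients counted in Lemma~\ref{count}, and the relation for their $p^{\rm th}$
powers, are modelled on the generators and relations of \cite{RW}. We have not found
elsewhere the remark that such an upper bound and normality suffice. Besides basic
facts on finite group schemes, we quote only the Lubin--Tate--Drinfeld theorem and,
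for non-Noetherian bases, Grothendieck's theorem on truncated Barsotti--Tate groups.

Section 1 contains observation 3, and Section 2 the formal reductions. Section 3
proves observation 1. In Section 4 we prove observation 2 and the Main Theorem.
Section 5 completes the case of $\pi$-divisible modules, and Section 6 gives two
examples.

\paragraph{Conventions.}
As in \cite{He1}, the prime $p$ is odd. Group schemes are commutative, and exactness
refers to fppf sheaves. We use freely that if $0\to A'\to A\to A''$ is an exact
sequence of affine group schemes of finite type over a field, with $A'$ and $A''$
finite, then $A$ is finite and $|A|\le|A'|\,|A''|$. Heights are taken to be constant,
which is true locally on the base.

\paragraph{Notations.}
\begin{itemize}
\item $\CO$ is the ring of integers of a non-Archimedean local field, with
uniformizer $\pi$ and residue field $\BF_q$, where $q=p^f$. For $p$-divisible
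groups, read $\CO=\BZ_p$, $\pi=q=p$ and $f=1$ throughout.
\item For a finite locally free group scheme $H$, we write $|H|$ for its order,
$H^*$ for its Cartier dual and $\omega_H$ for its cotangent module along the zero
section.
\item A ring is \emph{strictly complete} if it is complete Noetherian local with
algebraically closed residue field. Every Noetherian local ring has a faithfully
flat local homomorphism to such a ring \cite[$0_{\rm III}$, 10.3.1]{EGA}.
\end{itemize}

\section{Algebraic Geometry Results}

In this section $R$ is a Noetherian ring, and $B$ is a finitely generated
$R$-algebra such that
\[
\dim_{\kappa(\Fp)}B\otimes_R\kappa(\Fp)\le N\qquad\text{for every prime $\Fp$ of $R$.}
\]
We do not assume that $B$ is finite over $R$.

\begin{lem}\label{nakayama}
Any surjection of $B$ onto an $R$-algebra which is free of rank $N$ is an
isomorphism.
\end{lem}

\begin{proof}
The surjection splits $R$-linearly. Comparing dimensions, its kernel $I$ satisfies
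$I\otimes_R\kappa(\Fp)=0$ for all $\Fp$. So $I_\Fq=\Fp I_\Fq$ for every prime $\Fq$ of
$B$ above $\Fp$. As $I$ is a finitely generated ideal of $B$, Nakayama's lemma gives
$I_\Fq=0$.
\end{proof}

\begin{lem}\label{normal}
Suppose that $R$ is a normal local domain, and that $B_\Fp$ is free of rank $N$ over
$R_\Fp$ for every prime $\Fp$ of height at most $1$. Then $B$ is free of rank $N$
over $R$.
\end{lem}

\begin{proof}
Let $K$ be the fraction field of $R$, and $C$ the image of $B$ in $B\otimes_RK$. The
characteristic polynomial of an element of $B$ acting on $B\otimes_RK$ has its
coefficients in $\bigcap_{\operatorname{ht}\Fp\le1}R_\Fp=R$. By Cayley--Hamilton,
the finitely generated algebra $C$ is integral over $R$, hence finite. Its closed
fibre is a quotient of that of $B$, so Nakayama's lemma gives a surjection
$R^N\to C$. This is bijective after tensoring with $K$, hence injective. Now apply
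Lemma~\ref{nakayama} to $B\to C$.
\end{proof}

\section{Multilinear Theory of $\pi$-Divisible Modules}

\subsection{Recollections}

A \emph{$\pi$-divisible module} $M$ of height $h\in\mathbb N$ over $S$ is an
inductive system of finite locally free $\CO$-module schemes $M_n$ of order $q^{nh}$,
with $M_n=M_{n+1}[\pi^n]$. Comparing orders, $\pi:M_{n+1}\to M_n$ is an epimorphism
with kernel $M_1$. The duals of these epimorphisms make $(M_n^*)_n$ a
$\pi$-divisible module. Over a field, the \emph{dimension} of $M$ is that of
$\Lie M=\bigcup_n\Lie M_n$; it is zero exactly when $M$ is \'etale. If $S$ is an
$\CO$-scheme, the action is \emph{scalar} if each $a\in\CO$ acts on each
$\omega_{M_n}$ as multiplication by the function $a$.

\begin{dfn}
We call $M$ \emph{admissible} if its fibres have dimension at most $1$ and one of
the following holds: $\CO=\BZ_p$; or $S$ is an $\CO$-scheme and the action is
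scalar; or $M$ is \'etale.
\end{dfn}

Over a field $k$, every $M$ of dimension at most $1$ is admissible: if it is not
\'etale, the action on the line $\Lie M$ makes $k$ an $\CO$-algebra. We recall two
standard facts about a $\pi$-divisible module $M$ over a strictly complete ring
$(R,\Fm)$.

\medskip\noindent
(a) The identity components $M_n^0$ form a $\pi$-divisible module $M^0$. Its height
$t$ depends only on the closed fibre, and we call it the \emph{connected height} of
$M$. There are exact sequences
\begin{equation}\label{conet}
0\to M_n^0\to M_n\to(\CO/\pi^n)^{h-t}\to0
\end{equation}
with constant quotient \cite[\S1.4]{Ta}. The fibres of $M_n$ over the $h-t$ basis
vectors are finite and faithfully flat over $R$, and \eqref{conet} splits
$\CO$-linearly over their product. If $R$ is a field, it splits over $R$.

\medskip\noindent
(b) Suppose that $M$ is admissible and connected, of height $t\ge1$. Then $R$ is an
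$\CO$-algebra with $\pi\in\Fm$, and $M_n=\Spec R[[x]]/([\pi^n](x))$ for a
one-dimensional formal $\CO$-module of height $t$. For $\CO=\BZ_p$ this is
\cite[Proposition~1]{Ta}. In general, choose compatible elements $x$ of the
augmentation ideals which generate the cotangent space of the closed fibre. By
Nakayama's lemma, $M_n=\Spec R[x]/(P_n)$ with $P_n$ monic and
$P_n\equiv x^{q^{nt}}\bmod\Fm$. Since $P_n$ divides $P_{n+1}$, we have
$P_n\in(\Fm,x)^n$. So the inverse limit of these rings is $R[[x]]$, and the module
structure passes to the limit.

\medskip
We shall also use two classical theorems.

\begin{thm}[{Lubin--Tate \cite{LT}, Drinfeld \cite[Propositions 1.7, 4.2]{Dr}; see
\cite[\S12]{GH}}]\label{LT}
Let $(R,\Fm)$ be a strictly complete $\CO$-algebra with $\pi\in\Fm$. Let $\breve\CO$
be the complete discrete valuation ring over $\CO$ with uniformizer $\pi$ and
residue field $R/\Fm$. Every one-dimensional formal $\CO$-module of height $t\ge2$
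over $R$ is the pullback, along a local homomorphism
$D:=\breve\CO[[u_1,\dots,u_{t-1}]]\to R$, of a formal $\CO$-module $\CF$ of height
$t$ over $D$ satisfying
\[
[\pi]_\CF(x)\equiv u_1x^q\mod(\pi,x^{q+1}).
\]
\end{thm}

\begin{thm}[{Grothendieck \cite[Th\'eor\`eme 4.4]{Il}}]\label{Gro}
Over a strictly complete ring of residue characteristic $p$, every truncated
Barsotti--Tate group of level $n$ is the kernel of $p^n$ on some $p$-divisible group.
\end{thm}

\subsection{Alternating morphisms}

\begin{dfn}
Let $H$ be a finite locally free $\CO/\pi^n$-module scheme, $X$ a group scheme and
$r\ge1$. A \emph{form} $\varphi:H^r\to X$ is a morphism which is additive in each
variable, vanishes when two variables coincide, and is such that
$\varphi(x_1,\dots,ax_i,\dots,x_r)$ is independent of $i$ for all $a\in\CO$. If $X$
is an $\CO$-module scheme and this value is $a\varphi(x_1,\dots,x_r)$, the form is
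\emph{$\CO$-multilinear}. For $\pi$-divisible modules $M$ and $M'$, let
$\Alt^\CO(M^r,M')$ be the module of systems of $\CO$-multilinear forms
$M_n^r\to M'_n$ compatible with the projections $\pi$.
\end{dfn}

Forms are the alternating pseudo-$\CO$-multilinear morphisms of \cite{He1}.

\begin{cons}
For $r\ge0$, let $L^r_n(H)$ be the fppf sheaf associated with
$T\mapsto\ep^r_{\CO/\pi^n}H(T)$. For $r\ge1$, forms $H^r\to X$ are the same as
homomorphisms $L^r_n(H)\to X$. (One needs $\varphi(ax,x,\dots)=0$. This element is
its own negative, and $p$ is odd.) Set
\[
A^r_n(H):=\underline{\Hom}(L^r_n(H),\BG_m),\qquad A^r_n(M):=A^r_n(M_n).
\]
Thus $A^0_n(H)=(\CO/\pi^n)^*$ and $A^1_n(H)=H^*$. The construction commutes with
base change.
\end{cons}

\begin{lem}\label{formal}
\begin{itemize}
\item[(i)] $A^r_n(H)$ is an affine $\CO$-module scheme of finite presentation over
$S$.
\item[(ii)] Pullback along $\pi:M_{n+1}\to M_n$ identifies $A^r_n(M)$ with
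$A^r_{n+1}(M)[\pi^n]$.
\item[(iii)] Over any base on which \eqref{conet} splits, there is an $\CO$-linear
isomorphism
\begin{equation}\label{split}
A^r_n(M)\cong\prod_{j=0}^rA^j_n(M^0)^{\binom{h-t}{r-j}}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $r\ge1$. Morphisms $H^r\to\BG_m$ are units of a finite locally free algebra.
They are parametrized by the open subscheme of a vector bundle on which the norm is
invertible. Being a form amounts to finitely many equalities in finite locally free
algebras.

(ii) We have $M_{n+1}/\pi^nM_{n+1}\cong M_n$, and exterior powers of modules commute
with reduction modulo $\pi^n$. Hence $L^r_{n+1}(M_{n+1})/\pi^n\cong L^r_n(M_n)$.

(iii) Apply the formula $\ep^r(P\oplus E)=\bigoplus_j\ep^jP\otimes\ep^{r-j}E$, with
$E$ free of rank $h-t$, and sheafify.
\end{proof}

\subsection{Exterior powers}

\begin{dfn}
A $\pi$-divisible module $M$ of height $h$ is \emph{good} if $A^r_n(M)$ is finite
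locally free of order $q^{n\binom hr}$ for all $r\ge0$ and $n\ge1$.
\end{dfn}

Goodness is stable under base change, and it descends along faithfully flat ring
homomorphisms. By \eqref{split} and the identity
\begin{equation}\label{vdm}
\sum_j\binom tj\binom{h-t}{r-j}=\binom hr,
\end{equation}
a module $M$ over a strictly complete ring is good as soon as $M^0$ is.

\begin{prop}\label{dual}
Let $M$ be good and $r\ge1$. The duals $\Lambda_n:=A^r_n(M)^*$ form a
$\pi$-divisible module $\ep^rM$ of height $\binom hr$, and evaluation defines
$\lambda=(\lambda_n)\in\Alt^\CO(M^r,\ep^rM)$. After any base change $S'\to S$,
composition with $\lambda$ gives bijections
\begin{itemize}
\item[(i)] from $\Hom(\Lambda_n,X)$ to the set of forms $M_n^r\to X$, for every
finite locally free group scheme $X$ over $S'$;
\item[(ii)] from $\Hom^\CO(\ep^rM,M')$ to $\Alt^\CO(M^r,M')$, for every
$\pi$-divisible module $M'$ over $S'$.
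\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{formal}(ii), the $A^r_n(M)$ form a $\pi$-divisible module of height
$\binom hr$, and so do their duals. The projection $\Lambda_{n+1}\to\Lambda_n$ is
dual to the inclusion in that lemma. Hence the evaluation maps $\lambda_n$ are
compatible with the projections. Everything commutes with base change, so we may
take $S'=S$. Then (i) is Cartier duality:
\[
\Hom(\Lambda_n,X)=\Hom(X^*,A^r_n(M))=\Hom(L^r_n(M_n),X^{**})=\Hom(L^r_n(M_n),X).
\]
By the uniqueness in (i), a homomorphism $\psi_n:\Lambda_n\to M'_n$ is $\CO$-linear
exactly when $\psi_n\lambda_n$ is $\CO$-multilinear. For the same reason, the
$\psi_n$ are compatible with the projections exactly when the $\psi_n\lambda_n$ are.
This gives (ii).
\end{proof}

\section{Calculations over Fields}

\begin{lem}\label{count}
Let $M$ be connected, of dimension $1$ and height $h$, over an algebraically closed
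field $k$. For $r\ge1$, the group scheme $A:=A^r_1(M)$ is finite of order at most
$q^{\binom hr}$.
\end{lem}

\begin{proof}
Put $H:=M_1$ and $m:=fh$. The field $k$ has characteristic $p$, and
$H=\Spec k[x]/(x^{p^m})$ with origin $x=0$. The action on $\Lie H$ embeds $\BF_q$ in
$k$. Up to terms of higher degree, the addition of $H$ is $x+x'$, and
$\zeta\in\BF_q$ acts by $\zeta x$.

A point of $A$ with values in a $k$-algebra $C$ is a polynomial
\[
\varphi\in C[x_1,\dots,x_r]/(x_1^{p^m},\dots,x_r^{p^m}).
\]
For $d\ge1$, let $A_{\ge d}$ be the closed subgroup on which $\varphi-1$ has no terms
of total degree less than $d$. Then $A_{\ge1}=A$, and $A_{\ge d}$ is trivial for
large $d$. On $A_{\ge d}$, taking the homogeneous part $\varphi_d$ of degree $d$ is a
homomorphism with kernel $A_{\ge d+1}$.

\medskip\noindent\emph{Step 1: at most $f\binom hr$ degrees occur.}
Let $\varphi\in A_{\ge d}(C)$, and take the parts of degree $d$ in the identities
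which define a form. Multiplicativity shows that $\varphi_d$ is additive in each
variable, for the ordinary addition. Now $(x+x')^i=x^i+x'^i$ holds only when $i$ is a
power of $p$. So only monomials
\[
x_1^{p^{e_1}}\cdots x_r^{p^{e_r}},\qquad0\le e_i<m,
\]
occur in $\varphi_d$. Next, $\varphi_d$ is antisymmetric. As $p$ is odd, the $e_i$ in
any monomial that occurs are distinct. Finally, the coefficient of such a monomial
is killed by $\zeta^{p^{e_i}}-\zeta^{p^{e_j}}$ for all $\zeta\in\BF_q$. So the $e_i$
are congruent modulo $f$.

There are $f\binom hr$ sets $\{e_1<\dots<e_r\}$ with these properties, and each is
determined by $d=\sum p^{e_i}$. For every other $d$ we have
$A_{\ge d}=A_{\ge d+1}$. For such a $d$, the coefficient $c$ of
$x_1^{p^{e_1}}\cdots x_r^{p^{e_r}}$ is a homomorphism $c:A_{\ge d}\to\BG_a$ with
kernel $A_{\ge d+1}$. It remains to see that its image has order at most $p$.

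\medskip\noindent\emph{Step 2: $c^p=bc$ for a constant $b\in k$.}
Write the Verschiebung $V:H^{(p)}\to H$ as a polynomial $v(y)$, where $y$ is the
coordinate of $H^{(p)}$. Since $VF=p=0$ on $H$, we have $v(x^p)=0$. Hence
\[
v(y)=\alpha y^{p^{m-1}}+(\text{terms of higher degree})
\]
for some $\alpha\in k$, possibly zero. The map $V$ is the Cartier dual of the
Frobenius of $H^*$. This means that a character $\chi(x)=\sum a_jx^j$ of $H$, over
any $k$-algebra, satisfies $\chi(v(y))=\sum a_j^py^j$. Applying this to
$\chi=\varphi(x_1,\dots,x_{r-1},-)$ gives
\begin{equation}\label{FV}
\varphi(x_1,\dots,x_{r-1},v(y))=\varphi^{(p)}(x_1^p,\dots,x_{r-1}^p,y),
\end{equation}
where $\varphi^{(p)}$ is obtained by raising the coefficients of $\varphi$ to the
$p^{\rm th}$ power.

Compare the coefficients of
$x_1^{p^{e_1+1}}\cdots x_{r-1}^{p^{e_{r-1}+1}}y^{p^{e_r}}$ in \eqref{FV}. This
monomial is non-zero, because $e_i+1\le e_r<m$ for $i<r$. On the right we find $c^p$.
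On the left we find $0$ if $e_r<m-1$. If $e_r=m-1$, we find $\alpha c'$, where $c'$
is the coefficient of $x_1^{p^{e_1+1}}\cdots x_{r-1}^{p^{e_{r-1}+1}}x_r$ in
$\varphi$. The degree of the last monomial is
\[
d'=p(d-p^{m-1})+1=d+(p-1)d-(p^m-1)\le d,
\]
since $d\le1+p+\dots+p^{m-1}$. If $d'<d$, then $c'=0$. If $d'=d$, then $c'=\pm c$ by
Step~1, with a sign independent of $\varphi$. In all cases $c^p=bc$, with $b$
independent of $\varphi$. This equation defines a subgroup of order $p$ in $\BG_a$.

Therefore $|A|\le p^{f\binom hr}=q^{\binom hr}$.
\end{proof}

\begin{prop}\label{bound}
Let $M$ have height $h$ and dimension at most $1$ over a field. Then $A^r_n(M)$ is
finite of order at most $q^{n\binom hr}$, for all $r\ge0$ and $n\ge1$.
\end{prop}

\begin{proof}
We may assume that the field is algebraically closed and, by \eqref{split} and
\eqref{vdm}, that $M$ is connected. The cases $r=0$ and $M=0$ are trivial. Otherwise
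use Lemma~\ref{count} and induction on $n$, by means of the exact sequences
\[
0\to A^r_1(M)\to A^r_{n+1}(M)\xrightarrow{\ \pi\ }A^r_n(M)
\]
given by Lemma~\ref{formal}(ii).
\end{proof}

\section{The Main Theorem for $p$-Divisible Groups}

\subsection{The Noetherian case}

\begin{lem}\label{ordinary}
Let $M$ be admissible over a Noetherian local ring. If the connected height $t$ of
its geometric closed fibre is at most $1$, then $M$ is good.
\end{lem}

\begin{proof}
We may assume that the ring is strictly complete, and then that $M$ is connected of
height $t$. The case $t=0$ is trivial, so let $t=1$. The groups $A^0_n(M)$ and
$A^1_n(M)$ are Cartier duals of groups of order $q^n$. For $r\ge2$, the fibres of
$A^r_n(M)$ have order $1$ by Proposition~\ref{bound}. Lemma~\ref{nakayama}, applied
to the zero section, shows that $A^r_n(M)$ is trivial.
\end{proof}

\begin{prop}\label{noeth}
Every admissible module $M$ over a locally Noetherian scheme is good.
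\end{prop}

\begin{proof}
An algebra of finite type over a Noetherian ring is finite locally free if it is so
over every local ring: its generators then satisfy monic equations near each point.
So we may assume that the base is local. We may then assume that it is strictly
complete, and that $M$ is connected, of height $t$. By Lemma~\ref{ordinary} we may
take $t\ge2$. By (b) and Theorem~\ref{LT}, $M$ is a pullback of the system
\[
\CF_n:=\Spec D[[x]]/([\pi^n]_\CF(x))
\]
over the regular local ring $D$. By Weierstrass preparation, this system is a
$\pi$-divisible module of height $t$ over $\Spec D$, which we again call $\CF$. It is
admissible, with $\omega_{\CF_n}=D/\pi^n$. It suffices to show that $\CF$ is good.

Let $\Fp$ be a prime of $D$ of height at most $1$. If $\pi\notin\Fp$, the fibre of
$\CF$ at $\Fp$ is \'etale. Otherwise $\Fp=(\pi)$. Since $u_1\notin\Fp$, the series
$[\pi]_\CF(x)$ vanishes modulo $\Fp$ to order exactly $q$ at $x=0$, so the fibre has
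connected height $1$. In both cases $\CF$ is good over $D_\Fp$, by
Lemma~\ref{ordinary}. Together with Proposition~\ref{bound}, this shows that the
coordinate ring of $A^r_n(\CF)$ satisfies the hypotheses of Lemma~\ref{normal}, with
$N=q^{n\binom tr}$. Hence it is free of rank $N$.
\end{proof}

\subsection{The general case}

\begin{prop}\label{general}
Every $p$-divisible group $G$ with fibres of dimension at most $1$, over any scheme
$S$, is good.
\end{prop}

\begin{proof}
Fix $r$ and $n$. We may assume that $S=\Spec R$. By the usual limit arguments
\cite[IV, \S8 and 11.2.6]{EGA}, the group $G_{n+1}$ descends to a truncated
Barsotti--Tate group $H$ of level $n+1$ and height $h$ over a finitely generated
subring $R_0\subset R$. Let $S_0\subset\Spec R_0$ be the open set on which the fibres
of $\omega_H$ have dimension at most $1$. It contains the image of $S$. So it
suffices to show that $A^r_n(H[p^n])$ is finite locally free of order $p^{n\binom hr}$
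over $S_0$.

As above, this can be checked over a strictly complete ring which is faithfully flat
over a local ring of $S_0$. Over such a ring we have $H=G'_{n+1}$ for some
$p$-divisible group $G'$. In residue characteristic $p$ this is Theorem~\ref{Gro},
and otherwise $H$ is the constant group $(\BZ/p^{n+1})^h$. The fibres of $G'$ have
the same Lie algebras as those of $H$. So $G'$ is admissible, and
Proposition~\ref{noeth} applies.
\end{proof}

\begin{lem}\label{dim}
Let $M$ have height $h$ over a field $k$, and let $r\ge1$. If $M$ is \'etale, so is
$\ep^rM$. If $M$ has dimension $1$, then $\ep^rM$ has dimension $\binom{h-1}{r-1}$.
\end{lem}

\begin{proof}
The exterior powers exist by Propositions~\ref{noeth} and \ref{dual}. We may assume
that $k$ is algebraically closed. The dual of \eqref{split} expresses $(\ep^rM)_n$ as
the product of a constant group and of $\binom{h-t}{r-j}$ copies of $(\ep^jM^0)_n$
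for each $1\le j\le r$. This settles the \'etale case. Since
$\sum_{j\ge1}\binom{t-1}{j-1}\binom{h-t}{r-j}=\binom{h-1}{r-1}$, it also reduces the
other case to a connected $M$.

Let $M$ be connected, and put $m:=fh$ and $\Lambda:=\ep^rM$. The kernel of the
iterated Frobenius $F_M^m$ is $\Spec k[x]/(x^{p^m})=M_1$. Hence
$F_M^m=\theta\circ\pi$ for an isomorphism $\theta:M\to M^{(p^m)}$. Frobenius commutes
with the morphisms $\lambda_n$, and exterior powers commute with base change. The
universal property therefore gives
\[
F_\Lambda^m=\ep^r(F_M^m)=(\ep^r\theta)\circ\pi^r.
\]
So $F_\Lambda^m$ is an epimorphism whose kernel has order $p^{fr\binom hr}$. Its $m$
factors are twists of $F_\Lambda$ by automorphisms of $k$. The last factor is an
epimorphism, so all of them are, and their kernels have the same order. Thus
\[
|\ker F_\Lambda|=p^{\frac rh\binom hr}=p^{\binom{h-1}{r-1}}.
\]
Finally, $\Lie\Lambda=\Lie\ker F_\Lambda$, and a finite group scheme $K$ killed by
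Frobenius has order $p^{\dim\Lie K}$.
\end{proof}

\begin{thm}[The Main Theorem]\label{main}
Let $G$ be a $p$-divisible group of height $h$ over an arbitrary scheme $S$. Assume
that its fibres at points of characteristic $p$ have dimension at most $1$, and let
$r\ge1$. There are a $p$-divisible group $\ep^rG$ of height $\binom hr$ over $S$ and
an alternating morphism $\lambda:G^r\to\ep^rG$ with the following property. For every
$S'\to S$ and every $p$-divisible group $H$ over $S'$, the map
\[
\Hom_{S'}\bigl((\ep^rG)_{S'},H\bigr)\longrightarrow\Alt_{S'}(G_{S'}^r,H),
\qquad\psi\mapsto\psi\circ\lambda_{S'},
\]
is an isomorphism. Likewise, after any base change, $(\ep^rG)_n$ is the
$r^{\rm th}$ exterior power of $G_n$ among finite locally free group schemes. The
dimension of $\ep^rG$ is $\binom{h-1}{r-1}$ at the points where $G$ has dimension
$1$, and zero elsewhere.
\end{thm}

\begin{proof}
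The fibres of characteristic different from $p$ are \'etale, so $G$ is good by
Proposition~\ref{general}. Apply Proposition~\ref{dual} and Lemma~\ref{dim}.
\end{proof}

\section{The Main Theorem for $\pi$-Divisible Modules}

For general $\CO$, one point remains to be checked.

\begin{lem}\label{scalar}
Let $M$ have scalar action and fibres of dimension at most $1$ over a locally
Noetherian $\CO$-scheme. Then the action on $\ep^rM$ is scalar.
\end{lem}

\begin{proof}
Let $\omega_n$ be the cotangent module of $(\ep^rM)_n$, and write $[a]$ for the
action of $a\in\CO$ on it. The equality $[a]=a$ is stable under base change, and can
be checked after faithfully flat extensions of local rings. By \eqref{split}, we may
assume that $M$ is connected, of height $t$, over a strictly complete ring. If
$t\le1$, then $\ep^rM$ is $M$ or $0$. Otherwise we may take $M=\CF$ over $D$.

Put $\delta:=\binom{t-1}{r-1}$. By Lemma~\ref{dim} and Nakayama's lemma, there is a
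surjection
\[
s:(D/\pi^n)^\delta\to\omega_n/\pi^n\omega_n .
\]
At the prime $(\pi)$ the connected height is $1$. So by \eqref{split}, over some
faithfully flat extension $R'$ of $D_{(\pi)}$, the group $(\ep^r\CF)_n$ is the product
of a constant group and of $\delta$ copies of the connected part of $\CF_n$. Hence
$\omega_n\otimes_DR'\cong(R'/\pi^n)^\delta$, with scalar action. In particular, $s$
becomes bijective over $R'$. As $D/\pi^n\to R'/\pi^n$ is injective, it follows that
$\omega_n/\pi^n\omega_n$ embeds in $\omega_n\otimes_DR'$. Therefore
$([a]-a)\omega_n\subset\pi^n\omega_n$.

For $n'\ge n$, the module $\omega_n$ is an equivariant quotient of $\omega_{n'}$. So
$([a]-a)\omega_n\subset\bigcap_{n'}\pi^{n'}\omega_n$, which is zero by Krull's
intersection theorem.
\end{proof}

\begin{thm}[The Main Theorem for $\pi$-divisible modules]\label{mainpi}
Let $M$ be a $\pi$-divisible module of height $h$ over $S$, with fibres of dimension
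at most $1$, and let $r\ge1$. Assume either that $S$ is the spectrum of a field, or
that $S$ is a locally Noetherian $\CO$-scheme and the action is scalar. Then there are
a $\pi$-divisible module $\ep^rM$ of height $\binom hr$ and
$\lambda\in\Alt^\CO(M^r,\ep^rM)$ which, after every base change, have the universal
properties (i) and (ii) of Proposition~\ref{dual}. The dimension of $\ep^rM$ is
$\binom{h-1}{r-1}$ at the points where $M$ has dimension $1$, and zero elsewhere. If
the action on $M$ is scalar, so is the action on $\ep^rM$.
\end{thm}

\begin{proof}
In both cases $M$ is admissible. Apply Propositions~\ref{noeth} and \ref{dual}, and
Lemmas~\ref{dim} and \ref{scalar}.
\end{proof}

\begin{rem}
In \cite{He1}, a ring $\CO$ of characteristic $p$ is allowed only when the base is a
field. Theorem~\ref{mainpi} has no such restriction. Over a field, \cite{He1} tests
the universal property of $\ep^r(M_n)$ against all group schemes, and identifies the
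result with the dual of $A^r_n(M)$ by a general theorem of Pink. So it is our
$(\ep^rM)_n$. We have tested the universal property only against finite locally free
group schemes, which is all that the Main Theorems require.
\end{rem}

\section{Examples}

\begin{ex}
Let $G=E[p^\infty]$, where $E$ is a supersingular elliptic curve over an
algebraically closed field, and let $r=2$. In the proof of Lemma~\ref{count}, the only
degree that occurs is $d=1+p$, and $\alpha\ne0$. The coefficient $c$ of $x_1x_2^p$
embeds $A^2_1(G)$ in the \'etale group $\{c^p=-\alpha c\}$ of order $p$. So the forms
$E[p]^2\to\BG_m$ are exactly the powers of the Weil pairing, and
$\ep^2E[p]\cong\mu_p$.
\end{ex}

\begin{ex}
Take the same example in characteristic $2$. The polynomials $1+cx_1x_2$ are
bimultiplicative on the quotient $\alpha_2$ of $E[2]$, and they equal $1$ on the
diagonal. So $A^2_1(G)$ contains $\BG_a$ and is not finite. With the present notion
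of alternation, Lemma~\ref{count} therefore needs $p$ to be odd.
\end{ex}

\end{document}
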